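\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\mathcal{D}^{b}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ann}{\mathfrak{a}}
\newcommand{\rMod}{\textup{Mod-}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\bGen}{\overline{\Gen}\,}
\newcommand{\bbGen}{\overline{\overline{\Gen}}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Faithful torsion pairs and module categories]{Faithful torsion pairs whose heart is a module category: an elementary proof}
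\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A torsion pair $(\X,\Y)$ in the category of right modules over a ring $R$ determines an abelian subcategory $\HH(\X,\Y)$ of the derived category, called its heart. Colpi, Mantese and Tonolo determined the faithful torsion pairs whose heart is equivalent to a module category. We give a short proof of their theorem, for an arbitrary ring. Necessity is obtained by splitting a projective resolution, and sufficiency by looking at the elements of a module killed by one ideal. Besides basic homological algebra, we use only the abelian structure of the heart and Mitchell's criterion. The artinian case is recovered as an application.
\end{abstract}

\maketitle

\section*{Introduction}

To recognize a module category among the abelian categories with coproducts, one looks for a small projective generator: this is Mitchell's criterion of 1964 \cite{Mit}. In 1982 Beilinson, Bernstein and Deligne found a new source of abelian categories in the hearts of $t$-structures \cite{BBD}, and in 1996 Happel, Reiten and Smal{\o} attached such a heart $\HH(\X,\Y)$ to each torsion pair $(\X,\Y)$ \cite{HRS}. The torsion pairs in $\rMod R$ with $R\in\Y$, called \emph{faithful}, have a special place: up to equivalence, their hearts are exactly the abelian categories with a tilting object \cite{CGM}.

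Which of these hearts meet Mitchell's criterion was decided by Colpi, Mantese and Tonolo in \cite[Theorem~6.1]{CMT}. The class $\X$ must be generated by a module $V$ which is tilting over $R/\Ann V$ and has a finite projective presentation of a particular kind. Their proof of necessity passes through the tilting theorem, the left-right symmetry of tilting modules and the theory of quasi-tilting modules. For sufficiency they construct an epimorphism onto $R[1]$ in the heart, by induction on filtrations and with Noohi's description of cokernels \cite{No}.

Other papers approach the question through complexes. Hoshino, Kato and Miyachi \cite{HKM} had shown that a torsion pair defined by a two-term complex of finitely generated projectives has a module category as its heart, and Mantese and Tonolo \cite{MT} proved the converse for faithful pairs. Parra and Saor\'{\i}n \cite{PS} gave a criterion for arbitrary torsion pairs. They obtain the finite presentation of $V$ from their theorem on direct limits in hearts, and they adapt the construction of \cite{CMT} to produce a generator (see \cite[Lemmas~3.2 and 3.3]{PS}).

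The purpose of this note is to prove the whole of \cite[Theorem~6.1]{CMT}, which is Theorem~\ref{thm:main} below, without these tools. Two direct arguments take their place. First, a small projective object of the heart is cut down to a two-term complex of finitely generated projectives by three splittings (Lemma~\ref{lemma:finite}). Second, a module obstructing generation is killed by a power of $\Ann V$, while none of its non-zero elements is killed by $\Ann V$; so it vanishes (Proposition~\ref{prop:generator}). Of tilting theory, only the definition of a tilting module is needed. The remaining steps follow known arguments; we give them in full and list their sources in Remark~\ref{rem:credits}.

In the last section we deduce the characterization of \cite{MT} for faithful pairs, and the criterion of \cite{CMT} for artinian rings.

\section*{Notation}

Modules are right modules over an associative ring $R$ with identity. For a module $V$ we write
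\begin{itemize}
\item $\Gen V$ for the class of quotients of direct sums of copies of $V$;
\item $\bGen V$ for the class of submodules of modules in $\Gen V$;
\item $\bbGen V$ for the class of modules having a finite filtration with factors in $\bGen V$;
\item $R_V$ for the ring $R/\Ann V$.
\end{itemize}
We identify the $R_V$-modules with the $R$-modules killed by $\Ann V$. They include all modules in $\bGen V$.

A finitely generated module $V$ over a ring $A$ is \emph{tilting} if
\[\Gen V=\{M\in\rMod A:\Ext^1_A(V,M)=0\}.\]
In that case $\Gen V$ contains the injective $A$-modules, so $\bGen V=\rMod A$.

Throughout, $(\X,\Y)$ is a faithful torsion pair in $\rMod R$. Thus $\Hom_R(\X,\Y)=0$, the class $\X$ is closed under quotients, extensions and direct sums, and $\Y$ is closed under submodules and direct sums. Since $R\in\Y$, every submodule of a projective module lies in $\Y$.

\section{The heart}

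The heart $\HH=\HH(\X,\Y)$ is the full subcategory of the bounded derived category $\Db(R)$ formed by the complexes $C^\bullet$ with $H^{-1}C^\bullet\in\Y$, $H^0C^\bullet\in\X$ and no other cohomology. We write $M_1\to M_0$ for a complex concentrated in degrees $-1$ and $0$, and $\Hom$ without subscript for morphisms in $\Db(R)$. When the source is a bounded complex of projectives, these morphisms are chain maps up to homotopy. Since $\X$ and $\Y$ are closed under direct sums, $\HH$ has coproducts, computed termwise. An object is \emph{small} if every morphism from it to a coproduct factors through a finite subcoproduct.

We quote two results.
\begin{enumerate}
\item[(A)] The category $\HH$ is abelian, its short exact sequences are given by the triangles of $\Db(R)$ with three vertices in $\HH$, and $\Ext^1_{\HH}(B^\bullet,C^\bullet)=\Hom(B^\bullet,C^\bullet[1])$ \cite{BBD,HRS}.
\item[(B)] An abelian category with coproducts is equivalent to a module category if and only if it has a small projective generator $P$. It is then equivalent to $\rMod\End P$ \cite[Theorem~3.1]{Mit}.
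\end{enumerate}
Recall also that a projective object is a generator as soon as it has a non-zero morphism to each non-zero object, because an exact functor which kills no non-zero object is faithful.

Whenever $f\colon R_1\to R_0$ is a map between projective modules, we put
\[P^\bullet=(R_1\xrightarrow{f}R_0),\qquad \Omega=\Ker f,\qquad V=\Coker f,\]
and we denote by $\D_f$ the class of modules $M$ such that every map $R_1\to M$ factors through $f$.

\begin{lemma}\label{lemma:hom}
Let $C^\bullet\in\HH$. Then
\begin{enumerate}
\item $\Hom(P^\bullet,C^\bullet[1])=0$ if and only if $H^0C^\bullet\in\D_f$;
\item $\Hom(P^\bullet,C^\bullet)=0$ if and only if $H^{-1}C^\bullet\in\D_f$ and $\Hom_R(V,H^0C^\bullet)=0$.
\end{enumerate}
In particular, if $P^\bullet$ lies in $\HH$, it is projective there if and only if $\X\subseteq\D_f$.
\end{lemma}
\begin{proof}
Since $R_j$ is projective, $\Hom(R_j,C^\bullet[i])=\Hom_R(R_j,H^iC^\bullet)$. The triangle $R_1\to R_0\to P^\bullet\to R_1[1]$ therefore gives exact sequences
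\[0\to\Coker\Hom_R(f,H^{i-1}C^\bullet)\to\Hom(P^\bullet,C^\bullet[i])\to\Hom_R(V,H^iC^\bullet)\to0.\]
Take $i=1$ and $i=0$. The last assertion follows from (1) and (A).
\end{proof}

\begin{lemma}\label{lemma:Df}
Let $M\in\D_f$. Then
\begin{enumerate}
\item $\Ext^1_R(V,M)=0$;
\item $M\cdot g(\Omega^{(\alpha)})=0$ for every cardinal $\alpha$ and every map $g\colon R_1^{(\alpha)}\to R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every map $\Img f\to M$ extends to $R_0$, which gives (1). For $m\in M$, the map $R_1^{(\alpha)}\to M$, $x\mapsto m\,g(x)$, factors through $f^{(\alpha)}$, one summand at a time. Hence it vanishes on $\Omega^{(\alpha)}$, which gives (2).
\end{proof}

\section{Necessary conditions}

We first determine the shape of a small projective object. Each of the three steps uses faithfulness.

\begin{lemma}\label{lemma:finite}
Every small projective object of $\HH$ is isomorphic to a complex $R_1\to R_0$ of finitely generated projective modules.
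\end{lemma}
\begin{proof}
Truncating a projective resolution, we write the object as $M^\bullet=(M_1\xrightarrow{d}M_0)$ with $M_0$ projective. There is a triangle
\[M_0\to M^\bullet\xrightarrow{\ \pi\ }M_1[1]\to M_0[1],\]
where $\pi$ is the identity in degree $-1$.

\emph{The module $M_1$ is projective.} Choose an exact sequence $0\to K\to F\to M_1\to0$ with $F$ free. Then $K\in\Y$, so $K[1]\in\HH$. Applying $\Hom(-,K[2])$ to the triangle gives the exact sequence
\[\Ext^1_R(M_0,K)\to\Ext^1_R(M_1,K)\to\Ext^1_{\HH}(M^\bullet,K[1]).\]
The outer terms vanish, so $F\to M_1$ splits. After adding to $M^\bullet$ a complex $Q\xrightarrow{1}Q$ with $Q$ projective, we may assume that $M_1$ is free.

\emph{It can be replaced by a free module of finite rank.} Now $M_1[1]$ is a coproduct in $\HH$ of copies of $R[1]$, and $\pi$ factors through a finite subcoproduct. So $M_1=R_1\oplus L$, where $R_1$ and $L$ are free, $R_1$ has finite rank, and the projection $p\colon M_1\to L$ satisfies $p[1]\circ\pi=0$. As $M^\bullet$ has projective terms, this chain map is null-homotopic: $p=sd$ for some $s\colon M_0\to L$. Then $(p,s)$ is a surjective chain map from $M^\bullet$ to the acyclic complex $L\xrightarrow{1}L$. Hence $M^\bullet$ is quasi-isomorphic to its kernel $R_1\to R_0$, where $R_0=\Ker s$. Since $s$ splits, $R_0$ is projective.

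\emph{The module $R_0$ is finitely generated.} View $R_0$ as a direct summand of a free module $R^{(\beta)}$. The finitely generated submodule $d(R_1)$ lies in a finite subsum $R^n$. The map from $R_0$ to the free module $R^{(\beta)}/R^n\in\Y$ factors through $R_0/d(R_1)\cong H^0M^\bullet\in\X$, so it is zero. Thus $R_0$ is contained in $R^n$, and is a direct summand of it.
\end{proof}

All the other necessary conditions come from one cohomology sequence.

\begin{proposition}\label{prop:necessary}
Let $R_1$ and $R_0$ be finitely generated projective modules, and suppose that $P^\bullet=(R_1\xrightarrow{f}R_0)$ is a projective generator of $\HH$. Then
\begin{enumerate}
\item $\X=\Gen V\subseteq\D_f$;
\item $R_V\in\bGen V$, and $\Ann V=g(\Omega^{(\alpha)})$ for some map $g\colon R_1^{(\alpha)}\to R$;
\item $V$ is a tilting $R_V$-module.
\end{enumerate}
\end{proposition}
\begin{proof}
Each $C^\bullet\in\HH$ fits in an exact sequence $0\to K^\bullet\to {P^\bullet}^{(\alpha)}\to C^\bullet\to0$ in $\HH$. Taking cohomology gives the exact sequence
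\[\Omega^{(\alpha)}\to H^{-1}C^\bullet\to X\to V^{(\alpha)}\to H^0C^\bullet\to0,\qquad X=H^0K^\bullet\in\X.\]

(1) Letting $C^\bullet$ be a module in $\X$, we get $\X\subseteq\Gen V$. Equality holds because $V=H^0P^\bullet\in\X$. By Lemma~\ref{lemma:hom}, $\X\subseteq\D_f$.

(2) Let $C^\bullet=R[1]$. The morphism ${P^\bullet}^{(\alpha)}\to R[1]$ is given by a map $g\colon R_1^{(\alpha)}\to R$. With $I=g(\Omega^{(\alpha)})$ we obtain the exact sequence
\begin{equation}\tag{$*$}
0\to R/I\to X\to V^{(\alpha)}\to0.
\end{equation}
Hence $R/I\in\bGen V$, and so $\Ann V\subseteq I$. Lemma~\ref{lemma:Df}(2), applied to $M=V$, gives $I\subseteq\Ann V$.

(3) If $M\in\Gen V$, then $\Ext^1_R(V,M)=0$ by (1) and Lemma~\ref{lemma:Df}(1); in particular $\Ext^1_{R_V}(V,M)=0$. Conversely, let $M$ be an $R_V$-module with $\Ext^1_{R_V}(V,M)=0$. Since $(*)$ is a sequence of $R_V$-modules with first term $R_V$, every map $R_V\to M$ extends to $X$. Thus $M\in\Gen X\subseteq\Gen V$.
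\end{proof}

\section{Sufficient conditions for $\HH(\X,\Y)$ to be a module category}

In this section $f\colon R_1\to R_0$ is a map between finitely generated projective modules, and $\X=\Gen V$. Since $\Omega\subseteq R_1$ lies in $\Y$, the complex $P^\bullet$ belongs to $\HH$.

\subsection{When $P^\bullet$ is small and projective}

\begin{lemma}\label{lemma:projective}
The object $P^\bullet$ is small. If $V\in\D_f$, it is projective.
\end{lemma}
\begin{proof}
The terms of $P^\bullet$ are finitely generated, so a chain map from $P^\bullet$ to a direct sum lands in a finite subsum. This proves smallness. A map from $R_1$ to a module in $\Gen V$ lifts to some $V^{(\beta)}$, and the lift lands in a finite subsum $V^n$. If $V\in\D_f$, each of its $n$ components factors through $f$. Hence $\X\subseteq\D_f$, and Lemma~\ref{lemma:hom} applies.
\end{proof}

\subsection{When $P^\bullet$ generates the heart}

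By Lemma~\ref{lemma:hom}(2), this is a question about the modules in $\Y\cap\D_f$.

\begin{proposition}\label{prop:generator}
Suppose that $V$ is a tilting $R_V$-module and that $R/g(\Omega^{(\alpha)})\in\bbGen V$ for some map $g\colon R_1^{(\alpha)}\to R$. Then $\Y\cap\D_f=0$. Consequently, if $P^\bullet$ is projective, it is a generator of $\HH$.
\end{proposition}
\begin{proof}
Put $\ann=\Ann V$ and let $Y\in\Y\cap\D_f$. The module $R/g(\Omega^{(\alpha)})$ has a finite filtration whose factors are killed by $\ann$, so $\ann^n\subseteq g(\Omega^{(\alpha)})$ for some $n$. By Lemma~\ref{lemma:Df}(2), $Y\ann^n=0$. If $Y\neq0$, the last non-zero term of the chain $Y\supseteq Y\ann\supseteq Y\ann^2\supseteq\cdots$ lies in the $R_V$-module
\[N=\{y\in Y: y\ann=0\}.\]
It is therefore enough to show that $N=0$.

Let $0\to N\to E\to V\to0$ be an exact sequence of $R_V$-modules. By Lemma~\ref{lemma:Df}(1), $\Ext^1_R(V,Y)=0$, so the inclusion $N\to Y$ extends to a map $E\to Y$. The image of this map is killed by $\ann$, hence lies in $N$, and the sequence splits. Thus $\Ext^1_{R_V}(V,N)=0$. Since $V$ is tilting over $R_V$, we get $N\in\Gen V=\X$. But $N$ is a submodule of $Y\in\Y$, so $N=0$.

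Finally, let $C^\bullet\in\HH$ satisfy $\Hom(P^\bullet,C^\bullet)=0$. By Lemma~\ref{lemma:hom}(2), $H^{-1}C^\bullet\in\Y\cap\D_f$, and $H^0C^\bullet\in\Gen V$ receives no non-zero map from $V$. Both modules vanish, so $C^\bullet=0$.
\end{proof}

\section{The main result}

The two preceding sections together give the theorem of Colpi, Mantese and Tonolo.

\begin{theorem}[{\cite[Theorem~6.1]{CMT}}]\label{thm:main}
For any ring $R$, the heart of a faithful torsion pair $(\X,\Y)$ in $\rMod R$ is equivalent to a module category exactly when some module $V$ has the following properties.
\begin{enumerate}
\item $V$ is tilting over $R_V$, and $\Gen V=\X$.
\item There is an exact sequence
\[0\to\Omega\hookrightarrow R_1\xrightarrow{f}R_0\to V\to0,\]
where $R_1$ and $R_0$ are finitely generated and projective, for which
\begin{enumerate}
\item every map $R_1\to V$ factors through $f$;
\item $R/g(\Omega^{(\alpha)})\in\bbGen V$ for some cardinal $\alpha$ and some $g\colon R_1^{(\alpha)}\to R$.
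\end{enumerate}
\end{enumerate}
For any such $V$ and $f$, the complex $P^\bullet=(R_1\xrightarrow{f}R_0)$ is a small projective generator of $\HH(\X,\Y)$, and $\HH(\X,\Y)$ is equivalent to $\rMod S$ with $S=\End P^\bullet$. Moreover, $g$ can be chosen so that $g(\Omega^{(\alpha)})=\Ann V$.
\end{theorem}
\begin{proof}
If $\HH$ is equivalent to a module category, it has a small projective generator. By Lemma~\ref{lemma:finite} this may be taken to be a complex $R_1\to R_0$ of finitely generated projectives, and Proposition~\ref{prop:necessary} gives (1) and (2).

Conversely, assume (1) and (2). By Lemma~\ref{lemma:projective} and Proposition~\ref{prop:generator}, $P^\bullet$ is a small projective generator, and (B) gives the equivalence. The last assertion follows from Proposition~\ref{prop:necessary}(2).
\end{proof}

\begin{remark}\label{rem:credits}
The simplification lies in Lemma~\ref{lemma:finite} and Proposition~\ref{prop:generator}. The former, with Proposition~\ref{prop:necessary}, replaces \cite[Proposition~3.2 and Lemma~4.1]{CMT} and the tilting theory quoted there. The latter replaces \cite[Lemmas~5.6--5.8]{CMT} and the ``if'' part of \cite[Proposition~5.9]{CMT}.

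The other ingredients come from earlier work. The exact sequence in Lemma~\ref{lemma:hom}, and the idea of testing generation on modules, are in \cite[Lemmas~2.5 and 2.6]{HKM}. The notation $\D_f$ and Lemma~\ref{lemma:Df}(1) can be found in \cite[Section~3.2]{AMV}. Lemma~\ref{lemma:Df}(2) for $M=V$ is essentially \cite[Remark~5.3]{CMT}, and Lemma~\ref{lemma:projective} corresponds to \cite[Lemma~5.1 and Proposition~5.2]{CMT}. The cohomology sequence in Proposition~\ref{prop:necessary} is used in \cite[Proposition~5.9]{CMT} and \cite[Lemmas~3.2 and 3.3]{PS}. The passage from $(*)$ to the tilting property is the approximation argument of \cite[Section~3.1]{AMV}.
\end{remark}

\section{Applications}

The description of these torsion pairs by two-term complexes follows from the same lemmas. The ``if'' part is due to \cite{HKM} and the ``only if'' part to \cite{MT}.

\begin{corollary}
The heart of a faithful torsion pair $(\X,\Y)$ is equivalent to a module category if and only if $\X=\D_f$ and $\Y=\Ker\Hom_R(\Coker f,-)$ for some map $f$ between finitely generated projective modules.
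\end{corollary}
\begin{proof}
Suppose the heart is equivalent to a module category, and take $f$ as in Theorem~\ref{thm:main}. Then $\X=\Gen V\subseteq\D_f$, and so $\Y=\Ker\Hom_R(V,-)$. As $R_1$ is projective, $\D_f$ is closed under quotients. The torsion-free quotient of a module in $\D_f$ is then zero by Proposition~\ref{prop:generator}, so $\D_f=\X$.

Conversely, given such an $f$, we have $\Hom_R(V,\Y)=0$. Hence $V\in\X$ and $P^\bullet\in\HH$. This object is small because its terms are finitely generated projectives, and it is a projective generator by Lemma~\ref{lemma:hom}.
\end{proof}

For right artinian rings, condition (2) of the theorem reduces to finite presentation \cite[Corollary~6.2]{CMT}. It is enough that $R$ be \emph{semiprimary}: its Jacobson radical $J$ is nilpotent and $R/J$ is semisimple. We check (2a) by the argument of \cite[Proposition~5.5]{CMT}. For (2b) we add a summand $eR\to0$, as one does for support $\tau$-tilting modules \cite{AIR}.

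\begin{corollary}
Over a semiprimary ring, the heart of a faithful torsion pair $(\X,\Y)$ is equivalent to a module category if and only if $\X=\Gen V$ for a finitely presented module $V$ which is tilting over $R_V$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, we only need to verify (2) for such a $V$. Choose a presentation $R_1\xrightarrow{f}R_0\to V\to0$ by finitely generated projectives in which $R_1\to\Img f$ is a projective cover. Then $\Omega$ is superfluous in $R_1$.

An exact sequence $0\to X\to E\to V\to0$ with $X\in\X$ has $E\in\X$. It is thus a sequence of $R_V$-modules, and it splits. So $\Ext^1_R(V,\X)=0$. Given $\varphi\colon R_1\to V$, the induced map $\Img f\to V/\varphi(\Omega)$ therefore extends to $R_0$, and the extension lifts to a map $\psi\colon R_0\to V$. The difference $\theta=\varphi-\psi f$ satisfies $\theta(R_1)\subseteq\varphi(\Omega)=\theta(\Omega)$. Hence $R_1=\Omega+\Ker\theta$, so $\theta=0$ and (2a) holds.

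Put $\ann=\Ann V$ and let $J^n=0$. Lifting an idempotent from $R/J$, write $\ann+J=ReR+J$ with $e^2=e$. Taking $n$-th powers shows that $e\in\ann$ and $\ann^n\subseteq ReR$. Replace $f$ by $(f,0)\colon R_1\oplus eR\to R_0$, whose kernel is $\Omega\oplus eR$. Condition (2a) persists, because $\Hom_R(eR,V)\cong Ve=0$. Let $g\colon(R_1\oplus eR)^{(R)}\to R$ send $(x,y)$ in the summand indexed by $r\in R$ to $ry$. It maps $(\Omega\oplus eR)^{(R)}$ onto $ReR$. The powers of $\ann$ induce a finite filtration of $R/ReR$ with factors in $\rMod R_V=\bGen V$, and (2b) follows.
\end{proof}

\end{document}
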